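\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ot}{\tilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{{\rm d}}

\title{Optimal discrimination of dynamical from additive noise
in limit-cycle oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the weakest dynamical noise that can be detected in a scalar
time series of an oscillator when additive noise is present too. For a
hyperbolic limit cycle sampled $N$ times, at almost any fixed rate, the
threshold amplitude is of order $1/N$. At this scale we find the exact maximin
power of detection under Gaussian additive noise, white or coloured. We then
construct a test which attains it, at any prescribed point of the power curve,
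without knowing the equations, the waveform, the frequency or the noise
spectrum. Above the threshold, and for weak dynamical noise, the procedure
tells apart all four combinations of the two noises. The Van der Pol oscillator
serves as the example. For hyperbolic maps of the torus, in contrast, no
amplitude below $N^{-1/4}$ can be detected.
\end{abstract}

\section{Introduction}
\label{S_intro}

A measured time series may owe its irregularity to the apparatus, to the
system, or to both. We call {\it additive} noise (AN) the random component
that enters only through the measurement, and {\it dynamical} noise (DN) any
random forcing of the equations of motion, whether or not its amplitude
depends on the coordinates. Since some AN is unavoidable, the practical
question is whether there is DN beneath it.

Degli Esposti Boschi, Ortega and Louis \cite{DOL} studied the two noises in
the Van der Pol oscillator by means of continuity statistics. Their simulations
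separate series with DN alone from series containing AN. They could not separate
AN alone from AN plus DN, and left that case open. Both noise levels can be
estimated if a model is given \cite{HS00}, or from the conditional moments of
the data \cite{SK03,BP06,Le11}, and there are rigorous tests for AN on top of a
diffusion \cite{NU18}. To our knowledge none of these works establishes how weak
the DN may be.

The closest results concern the stability of periodic signals. Koen \cite{Ko09}
tests for changes in the phase of a sinusoid with a statistic due to Nyblom, and
assesses the test by power studies. Related tests appear in
refs.~\cite{HSt98,Ko06,Ha21}. For linear regressions with observed regressors,
there is an optimality theory for detecting a coefficient which performs a
random walk \cite{NM83,Ny86,EM06}. Both the scale $1/N$ and the form of the
power curve below are familiar from that theory. We also borrow the reduction of
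a noisy oscillator to a diffusing phase \cite{Gu75,DM00,GPS18}, and the use of
several orthogonal tapers \cite{Th82}.

Here we settle the open case of ref.~\cite{DOL} for weak DN and a general limit
cycle. We prove that the nonlinear, partially observed problem is governed by a
single number $\kappa$, which fixes the best power that any method can
guarantee. We then prove that this power is reached by a test which is given
nothing but the data. Thus ignorance of the dynamics, of the measurement
function and of the colour of the AN costs nothing asymptotically. To reach the
bound one must use all the harmonics. In the Van der Pol oscillator the gain
over the fundamental line alone grows without limit with the nonlinearity.

Section \ref{S_Gc} explains the mechanism informally. Section \ref{S_MSP} gives
the hypotheses and defines the test. The theorems are stated and discussed in
section \ref{S_R}, and section \ref{S_Conc} lists what remains open. All proofs
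are collected in the Appendix.

\section{General considerations}
\label{S_Gc}

We consider an It\^o equation in $\mathbb R^d$, observed through a scalar
function $s$ at a fixed sampling step $\Delta$:
\begin{equation}
\dd X=F(X)\,\dd t+\sigma G(X)\,\dd W,\qquad
Y_k=s(X_{k\Delta})+\eta_k,\quad k=1,\dots,N .
\label{model}
\end{equation}
Here $W$ is a Wiener process, $\eta$ is the AN and $X_0=x_0$. The null
hypothesis is $\sigma=0$. The estimates in this section are only a guide.

Near a stable cycle, displacements transverse to the orbit relax and stay of
order $\sigma$. Their contribution to the variance exceeds its sampling error
when $\sigma\gg N^{-1/4}$. Displacements along the orbit accumulate instead, to
a phase error of order $\sigma\sqrt N$. This broadens the spectral lines visibly
when $\sigma\gg N^{-1/2}$. However, $N$ noisy points determine a phase to within
$N^{-1/2}$, so the wandering should be measurable as soon as $N\sigma$ is of
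order one. A constant or linear phase error carries no evidence, since it merely
changes the initial phase or the frequency. Only the curvature of the phase can
be used.

It has been observed that DN can be rewritten as a suitably correlated AN, which
casts doubt on the distinction itself \cite{Sz93,DOL}. On a cycle the equivalent
AN is the slope of the waveform times a random walk, and is not stationary. This
is why we can allow the true AN to have an unknown spectrum. In a hyperbolic
chaotic map the displacement from a shadowing orbit is stationary, and detection
is much harder.

\section{Model and Statistical Procedures}
\label{S_MSP}

\subsection{The oscillator}

Let $\Phi_t$ be the flow of $F$. We make four assumptions.

\begin{itemize}
\item[(H1)] $F$, $G$ and $s$ are $C^\infty$. The point $x_0$ lies in the basin
of a stable hyperbolic limit cycle $\gamma(\theta)$, $\theta$ mod $2\pi$, on
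which $\dot\theta=\omega$.
\end{itemize}
The basin then carries a smooth asymptotic phase $\Theta$, with
$\Theta(\gamma(\theta))=\theta$ and $\nabla\Theta\cdot F=\omega$. On its compact
subsets the distance $\rho(x)=|x-\gamma(\Theta(x))|$ obeys
$\rho(\Phi_tx)\le Ce^{-at}\rho(x)$ for some $a>0$ \cite{Gu75,GPS18}. We choose
the origin of phase so that $\Theta(x_0)=0$.
\begin{itemize}
\item[(H2)] The waveform $f(\theta)=s(\gamma(\theta))=\sum_jf_je^{ij\theta}$ is
not constant, and
\[
D=\frac1{2\pi}\int_0^{2\pi}|G^T\nabla\Theta|^2(\gamma(\theta))\,\dd\theta>0 .
\]
\item[(H3)] The angle $\alpha=\omega\Delta$ satisfies
${\rm dist}(j\alpha,2\pi\mathbb Z)\ge c|j|^{-\nu}$ for all $j\ne0$ and some
$c>0$, $\nu\ge1$. This holds for almost every $\Delta$.
\item[(H4)] The AN is independent of $W$. It is a moving average, with
absolutely summable coefficients, of independent identically distributed centred
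sub-Gaussian variables. Its spectrum $S(b)=\sum_h\E(\eta_0\eta_h)e^{-ibh}$ is
everywhere positive.
\end{itemize}
If the solution explodes, the subsequent data may be defined arbitrarily. The
relevant parameter will be
\begin{equation}
\kappa_N=N\sigma\sqrt{D\Delta J},\qquad
J=\sum_{j\ne0}\frac{j^2|f_j|^2}{S(j\alpha)} .
\label{kappa}
\end{equation}

To express that the initial phase and the frequency are unknown, we embed
eq.~(\ref{model}) in a family. For real $u,v$, let $P_{\sigma,u,v}$ be the law
of the data when $F$ is multiplied by $1+vN^{-3/2}/\alpha$ and $x_0$ is moved
along its trajectory for a time $uN^{-1/2}/\omega$. The original model is
$u=v=0$.

\subsection{Tapers and power curve}

On $[0,1]$ put $\varphi_0=1$ and $\varphi_{-1}(t)=\sqrt{12}\,(t-\frac12)$. Let
$\varphi_m$, $m\ge1$, be the orthonormal eigenfunctions of the covariance of a
Brownian motion $B$ from which the least-squares line has been removed, and let
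$\lambda_1>\lambda_2>\dots$ be the eigenvalues. Differentiating the eigenvalue
equation twice gives $\lambda\varphi''=-\varphi$. Orthogonality to $1$ and $t$
then leaves the known solutions $\lambda=\Omega^{-2}$,
\[
\varphi\propto\cos\Omega(t-\tfrac12)\ \ \text{if }\sin\tfrac\Omega2=0,\qquad
\varphi\propto\sin\Omega(t-\tfrac12)\ \ \text{if }\tan\tfrac\Omega2=\tfrac\Omega2,
\]
with $\Omega>0$. Hence $|\varphi_m|\le2$, $|\varphi_m'|\le Cm$ and
$\sum\lambda_m<\infty$. The $\varphi_m$ with $m\ge-1$ form an orthonormal basis.
For $m\ge1$ the integrals $\int\varphi_mB$ are independent centred Gaussians of
variance $\lambda_m$.

Choose a false-alarm probability $\varepsilon\in(0,1)$ and a number
$\bar\kappa>0$. Let $\xi_m$ be independent standard Gaussians and
$w_m=\bar\kappa^2\lambda_m/(1+\bar\kappa^2\lambda_m)$. Let $Q^*$ be the value
which $\sum_{m\ge1}w_m\xi_m^2$ exceeds with probability $\varepsilon$, and put
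\begin{equation}
\pi(\kappa|\bar\kappa)={\rm Prob}\Big\{\sum_{m\ge1}
w_m(1+\kappa^2\lambda_m)\xi_m^2>Q^*\Big\},\qquad
\Pi_\varepsilon(\kappa)=\pi(\kappa|\kappa),
\label{envelope}
\end{equation}
with $\Pi_\varepsilon(0)=\varepsilon$. By the Neyman--Pearson lemma,
$\Pi_\varepsilon(\kappa)$ is the largest power at level $\varepsilon$ for
deciding whether independent centred Gaussians have variances $1$ or
$1+\kappa^2\lambda_m$.

\subsection{Phase statistics}

Let $K=\lceil\log N\rceil$ and let $\bar Y$ be the sample mean. For
$0\le m\le K$ compute
\[
A_m(b)=\frac1N\sum_{k=1}^N\varphi_m(k/N)(Y_k-\bar Y)e^{-ibk},
\]
and let $\beta$ maximise $|A_0|$ on $[0,\pi]$. This strongest line need not be
the fundamental, and the other lines may be aliased. We therefore form the set
$\mathcal B$ of all pairs $(r,b)$ such that $r=p/q$ in lowest terms, with
$1\le p,q\le K$, and $qb\equiv p\beta$ mod $2\pi$. It has at most $K^3$ elements,
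$b$ being taken mod $2\pi$.

The noise spectrum is estimated from the residuals:
\begin{gather*}
e_k=Y_k-\bar Y-2\operatorname{Re}\sum_{\mathcal B}A_0(b)e^{ibk},\qquad
\hat c(h)=\frac1N\sum_{k=1}^{N-|h|}e_ke_{k+|h|},\\
\hat S(b)=\max\Big\{\frac1K,\ \sum_{|h|<K}\Big(1-\frac{|h|}K\Big)
\hat c(h)e^{-ibh}\Big\}.
\end{gather*}
Finally we set
\begin{equation}
Z_m=\sqrt{2N}\;
\frac{\sum_{\mathcal B}r\,\im\big(\overline{A_0(b)}A_m(b)\big)/\hat S(b)}
{\big[\sum_{\mathcal B}r^2|A_0(b)|^2/\hat S(b)\big]^{1/2}},\qquad
Q_N=\sum_{m=1}^Kw_mZ_m^2 ,
\label{stat}
\end{equation}
with $0/0=0$.

Let $Q_L$ be the same statistic computed from scratch on the first $L$ points.
Choose integers $\ell\le N$ which tend to infinity with $N$, as slowly as
desired. The decision rules are:
\begin{itemize}
\item Declare DN if $Q_N>Q^*$, or if $Q_L>L^{1/4}$ for some $L$ with
$\ell\le L\le N$.
\item Declare AN if $\hat c(0)$, computed from scratch on the first $\ell$
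points, exceeds $1/\log\ell$.
\end{itemize}
The shorter records catch DN so strong that the phase is lost over the full one.
Neither $\Delta$ nor any property of the model enters these rules.

\section{Results}
\label{S_R}

We begin with the limit on every possible method.

\begin{theorem}
\label{T1}
Assume (H1)--(H4) with Gaussian AN, and let $\kappa_N\to\kappa\in[0,\infty)$.
Consider any sequence of tests, which may depend on $F,G,s,x_0,\Delta,S$ and
$\sigma$. If $\limsup_NP_{0,u,v}(\text{DN declared})\le\varepsilon$ for all
$u,v$, then
\[
\inf_{u,v}\ \liminf_NP_{\sigma,u,v}(\text{DN declared})\le\Pi_\varepsilon(\kappa).
\]
If $N\sigma\to0$, the total variation distance between $P_{\sigma,0,0}$ and
$P_{0,0,0}$ tends to zero.
\end{theorem}

The procedure of section \ref{S_MSP} meets this limit.

\begin{theorem}
\label{T2}
Assume (H1)--(H4) and fix any $u,v$.
\begin{itemize}
\item[(a)] If $\kappa_N\to\kappa\in[0,\infty)$, the probability of declaring DN
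tends to $\pi(\kappa|\bar\kappa)$. This equals $\varepsilon$ for $\kappa=0$ and
$\Pi_\varepsilon(\bar\kappa)$ for $\kappa=\bar\kappa$.
\item[(b)] If $N\sigma\to\infty$ and $\sigma\le\ell^{-3/4}$, it tends to one.
\item[(c)] If (H4) is replaced by $\eta\equiv0$, (b) still holds, and for
$\sigma=0$ the probability tends to zero. With or without AN, the verdict on AN
is correct with probability tending to one whenever $\sigma\le\ell^{-3/4}$.
\end{itemize}
\end{theorem}

Thus $1/N$ is the detection threshold. Clean series, AN alone, DN alone and AN
plus DN are each recognised with limiting probability at least $1-\varepsilon$,
provided that the DN, when present, satisfies $1/N\ll\sigma\le\ell^{-3/4}$. The
AN can be arbitrarily large compared with the oscillation. Note also that the
power in (a) depends on the AN only through its spectrum. Since the Gaussian
case belongs to (H4), no test can guarantee more at $\kappa=\bar\kappa$ over all
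the AN allowed there.

Let us now specialise to the Van der Pol oscillator,
\[
\dot x=y,\qquad\dot y=-\mu(x^2-1)y-x,\qquad s=x,\qquad\mu>0 .
\]
Its cycle is hyperbolic and attracts every point except the origin \cite{Ch06}.
Let $G$ be any nonzero constant matrix, so that either equation or both may be
forced. If $D$ vanished, $\nabla\Theta$ would be parallel to a fixed vector $n$
all along the cycle. The relation $\nabla\Theta\cdot F=\omega$ would then prevent
$n\cdot F$ from vanishing, which is impossible for the derivative of the periodic
function $n\cdot X$. So both theorems apply, for almost every $\Delta$.

Multiplying the second equation by $x$ and averaging over a period gives
$\overline{\dot x^2}=\overline{x^2}$. For white AN of variance $\tau^2$,
eq.~(\ref{kappa}) therefore becomes
\begin{equation}
J=\frac{\overline{x^2}}{\omega^2\tau^2},\qquad
\kappa_N=\frac{N\sigma}{\omega\tau}\sqrt{D\Delta\,\overline{x^2}} .
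\end{equation}
Suppose that only the fundamental line is kept in the sums of eq.~(\ref{stat}),
as one would do for a sinusoid. The proof of Theorem \ref{T2}(a) goes through
with $J$ replaced by $2|f_1|^2/\tau^2\le\omega^2J$. The same power then requires
an amplitude $\sigma$ larger by a factor of at least $1/\omega$. This factor is
unbounded in the relaxation regime, where the period grows in proportion to
$\mu$.

The authors of ref.~\cite{DOL} expected their method to carry over to chaotic
systems. The sensitivity found here does not carry over in general, as the cat
map and its relatives show.

\begin{proposition}
\label{P1}
Let $\Lambda$ be an integer matrix with determinant $\pm1$ and no eigenvalue of
modulus one. Let $X_{k+1}=\Lambda X_k+\sigma\zeta_k$ mod $1$, with independent
standard Gaussian vectors $\zeta_k$ and an independent $X_1$ uniform on the
torus. Observe $Y_k=s(X_k)+\eta_k$, where $s$ is $C^2$ and $\eta$ is independent
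Gaussian AN as in (H4). If $N^{1/4}\sigma\to0$, the total variation distance
between the laws of the data with and without DN tends to zero.
\end{proposition}

\section{Conclusions}
\label{S_Conc}

We have shown that DN on a limit cycle can be detected beneath AN down to
amplitudes of order $1/N$, and under Gaussian AN no further. At the threshold a
model-free statistic does as well, in the maximin sense, as an observer who
lacks only the initial phase and the frequency.

The results are asymptotic. We have made no numerical study, and the auxiliary
choices ($K$, $\ell$, the floor of $\hat S$) were made to suit the proofs. The
power is optimal at the chosen $\bar\kappa$, and a test adapted to a particular
non-Gaussian AN may do better. We also require $\sigma\to0$, however slowly. At
fixed $\sigma$ the trajectory eventually leaves the vicinity of the cycle, and
global hypotheses would be needed. The threshold for chaotic flows, which have a
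neutral direction as well as unstable ones, remains open.

\section{Appendix}

We write $\av\cdot$ for the average over $k=1,\dots,N$, with $\varphi_m$
evaluated at $k/N$, and $\|\cdot\|$ for the Euclidean norm. The symbol $\Ot(y)$
denotes a quantity bounded by $Cy(\log N)^C$ for large $N$. Constants may depend
on the model and on a bound for $|u|,|v|$, but not on $\sigma$, on $m\le K$ or on
the frequency $b$. For a sequence $z$ let
$|z|_V=\max|z_k|+\sum|z_{k+1}-z_k|$. Summation by parts gives
\begin{equation}
\Big|\sum_kz_kz_k'\Big|\le|z|_V\max_l\Big|\sum_{k\le l}z_k'\Big| .
\label{abel}
\end{equation}
Since $f$ is smooth, $f_j$ decays faster than any power of $j$. For $m\ge1$ the
Riemann sums $\av{\varphi_m}$ and $\av{\varphi_m\,k/N}$ are $\Ot(1/N)$. The
covariance matrix of $(\eta_1,\dots,\eta_N)$ is denoted by $\Gamma$. Under (H4)
its eigenvalues lie between $\min S$ and $\max S$.

\subsection{Phase reduction}

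The first lemma is a quantitative form of the reduction in ref.~\cite{GPS18}.

\begin{lemma}
\label{L1}
Let $\sigma\le N^{-3/4}$. Outside an event of probability $O(N^{-2})$, for all
$k\le N$,
\begin{gather}
s(X_{k\Delta})=f(k\alpha+\psi_k)+R_k,\qquad|R_k|\le Ce^{-ck}+C\sigma\log N,
\label{red}\\
\psi_k=N^{-1/2}(u+vk/N)+\sigma M_{k\Delta}+O(\sigma^2N),
\label{psi}\\
\psi_k=\Ot(N^{-1/2}+\sigma\sqrt N)=\Ot(N^{-1/4}),\qquad|\psi|_V=\Ot(N^{1/4}),
\label{psib}\\
|\eta_k|\le\log N,\qquad
\sup_b\Big|\sum_{l\le k}\eta_le^{-ibl}\Big|\le\sqrt N\log N .
\label{etab}
\end{gather}
The processes $\psi$ and $M$ are independent of $\eta$, and
$N^{-1/2}M_{N\Delta t}$ converges in law in $C[0,1]$ to $\sqrt{D\Delta}\,B(t)$.
\end{lemma}

\begin{proof}
Stop $X$ when it leaves a compact subset of the basin whose interior contains
the cycle and the forward trajectory of $x_0$. Put
$M=\int\nabla\Theta^TG\,\dd W$. Choose $T_0$ so that the noiseless motion at
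least halves $\rho$ in a time $T_0$. By the exponential martingale inequality,
outside an event of probability $O(N^{-2})$, we have $|M|\le\sqrt N\log N$ up to
time $N\Delta$, and both $M$ and $\int G\,\dd W$ oscillate by at most $\log N$ on
each interval $[iT_0,(i+1)T_0]$ concerned.

On such an interval Gronwall's inequality keeps $X$ within $C\sigma\log N$ of the
noiseless solution issued from $X_{iT_0}$. As $\rho$ is Lipschitz,
\[
\rho(X_{(i+1)T_0})\le\tfrac12\rho(X_{iT_0})+C\sigma\log N .
\]
During a fixed number of initial intervals $X$ stays within $o(1)$ of the
trajectory of $x_0$. From then on this recursion keeps it close to the cycle. So
for large $N$ it is not stopped before $N\Delta$, and
$\rho(X_t)\le Ce^{-ct}+C\sigma\log N$.

Define $\psi_k$ as the continuous lift of $\Theta(X)$ at time $k\Delta$, minus
$k\alpha$ (and as zero if $X$ has been stopped). Then (\ref{red}) follows.
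It\^o's formula gives (\ref{psi}), and also
$|\psi_{k+1}-\psi_k|\le CN^{-3/2}+C\sigma\log N$. This proves (\ref{psib}).

The same bounds show that $X_t=\gamma(\omega t)+O(e^{-ct})+o(1)$, uniformly for
$t\le N\Delta$. The quadratic variation of $M$ is thus $Dt+o(N)$, and the
martingale central limit theorem gives the convergence.

Finally, $\eta_k$ is sub-Gaussian with parameter $O(1)$, and each sum in
(\ref{etab}) is sub-Gaussian with variance parameter $O(N)$. By Bernstein's
inequality, a trigonometric polynomial of degree at most $N$ is bounded by twice
its maximum on a grid of mesh $1/N$. A union bound over $k$ and the grid gives
(\ref{etab}).
\end{proof}

We shall write $\hat\psi_m=\sqrt N\av{\varphi_m\psi}$. Introduce also the real
continuous function $g(\theta)=\sum_jijf_je^{ij\theta}/S(j\alpha)$ and, for
$m\ge-1$, the vectors
\[
a^m_k=N^{-1/2}\varphi_m(k/N)f'(k\alpha),\qquad
g^m_k=N^{-1/2}\varphi_m(k/N)g(k\alpha).
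\]

\begin{lemma}
\label{L2}
For fixed $m,m'$, both $g^m\cdot\Gamma g^{m'}$ and $a^m\cdot\Gamma^{-1}a^{m'}$
tend to $J\delta_{mm'}$.
\end{lemma}

\begin{proof}
Let $z_k=N^{-1/2}\varphi_m(k/N)e^{ibk}$, extended by zero outside $1\le k\le N$.
For each $h$, $\|z_{\cdot-h}-e^{-ibh}z\|$ is bounded and tends to zero. The
autocovariances of $\eta$ are summable, so $\|\Gamma z-S(b)z\|\to0$. Summing over
$b=j\alpha$, by dominated convergence, yields $\|\Gamma g^m-a^m\|\to0$. Both
quantities therefore equal $a^m\cdot g^{m'}+o(1)$. By the equidistribution of
$k\alpha$, this tends to $\delta_{mm'}$ times the mean of $f'g$, which is $J$.
\end{proof}

\subsection{Expansion of the statistic}

Put $n_m(b)=\av{\varphi_m\eta_ke^{-ibk}}$. By (\ref{abel}) and (\ref{etab}) it is
$\Ot(N^{-1/2})$. The next lemma is deterministic, and also holds for
$\eta\equiv0$.

\begin{lemma}
\label{L3}
Suppose that $N$ is large and (\ref{red}), (\ref{psib}), (\ref{etab}) hold, with
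$\sigma\le N^{-3/4}$. Then $\av{(e-\eta)^2}=O(K^{-4})$. Moreover there are a set
$\mathcal J$, with $\{1,\dots,K\}\subset\mathcal J\subset[1,CK]$, and frequencies
$b_j=j\alpha+\Ot(N^{-5/4})$ such that, up to a sign common to all $m\ge1$,
\begin{equation}
Z_m=\sqrt{\hat J}\,\hat\psi_m+2\sqrt{\frac N{\hat J}}\sum_{j\in\mathcal J}
\frac{j\,\im\big(\overline{f_j}\,n_m(j\alpha)\big)}{\hat S(b_j)}+\Ot(N^{-1/8}).
\label{expansion}
\end{equation}
Here $\hat J=2\sum_{j\in\mathcal J}j^2|f_j|^2/\hat S(b_j)$, and both $\hat J$ and
$1/\hat J$ are $\Ot(1)$.
\end{lemma}

\begin{proof}
{\it Step 1: leakage.} Call a harmonic $j$ low if $|j|\le N^{1/(10\nu)}$. By (H3)
the frequencies $j\alpha$ of the low harmonics are at least $cN^{-1/10}$ apart.
At most one of them is therefore {\it near} a given $b$, meaning within
$N^{-1/8}$ mod $2\pi$.

Insert the Fourier series of $f$ in (\ref{red}). The harmonics that are not low
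contribute $O(1/N)$ to $A_m(b)$, and the $R_k$ contribute $\Ot(N^{-3/4})$. By
(\ref{abel}), a low harmonic that is not near $b$ contributes at most
\[
C|f_j|\,|\varphi_me^{ij\psi}|_V\,N^{-7/8}=(1+|j|)|f_j|\,\Ot(N^{-5/8}).
\]
The same computation at $b=0$, before centring, gives
$\bar Y=f_0+\Ot(N^{-1/2})$. Hence
\begin{equation}
A_m(b)=f_j\av{\varphi_me^{i\chi}}+n_m(b)+\Ot(N^{-5/8}),\qquad
\chi_k=j\psi_k-(b-j\alpha)k,
\label{oneline}
\end{equation}
where $j$ is the low harmonic near $b$. The first term is absent if there is
none, and $f_0$ is to be read as $f_0-\bar Y$.

{\it Step 2: the strongest line.} Let $f_*=\max_{j\ne0}|f_j|$. Evaluating
(\ref{oneline}) at the frequency of a harmonic of modulus $f_*$, and using
$\av{\cos\chi}=1-\Ot(N^{-1/2})$ there, we find
$|A_0(\beta)|\ge f_*-\Ot(N^{-1/2})$. Since $f_j\to0$, the value $f_*$ is
isolated among the $|f_j|$. So $\beta$ is near some $j_*\alpha$ with $j_*\ne0$
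and $|f_{j_*}|=f_*$, and at $b=\beta$ we have
$|\av{e^{i\chi}}|\ge1-\Ot(N^{-1/2})$. In particular $j_*$ is bounded. Replacing
$\beta$ by $-\beta$ only changes the sign of all the $Z_m$, so we may take
$j_*>0$.

Write $\beta\equiv j_*\alpha+\delta$ with $|\delta|\le N^{-1/8}$. For a sequence
$z$ of unit modulus,
\[
\min_{|\zeta|=1}\av{|z-\zeta|^2}=2(1-|\av z|).
\]
Apply this to $e^{i\chi_k}$ and then to $e^{-i\delta k}$, which differs from it
by $\Ot(N^{-1/4})$. We obtain $|\av{e^{-i\delta k}}|\ge1-\Ot(N^{-1/2})$. On the
other hand
\[
|\av{e^{-i\delta k}}|=\Big|\frac{\sin(N\delta/2)}{N\sin(\delta/2)}\Big|
\le1-c\min(1,N^2\delta^2).
\]
Thus $\delta=\Ot(N^{-5/4})$.

{\it Step 3: the candidates.} Let $(p/q,b)\in\mathcal B$ be near a low harmonic
$j$. Then $(qj-pj_*)\alpha$ is within $\Ot(N^{-1/8})$ of $2\pi\mathbb Z$. If
$qj\ne pj_*$, (H3) makes this distance at least $cK^{-\nu}N^{-1/10}$, a
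contradiction. Hence $p/q=j/j_*$. From $q(b-j\alpha)\equiv p\delta$, both sides
being small, we get
\[
b\equiv b_j:=j\alpha+\delta_j,\qquad\delta_j=j\delta/j_* .
\]
Conversely, every $j$ for which $j/j_*$ is an allowed ratio gives exactly one
such pair, and this includes $j=1,\dots,K$. These $j$ form $\mathcal J$. For all
other pairs, (\ref{oneline}) gives $A_m(b)=\Ot(N^{-1/2})$ for $0\le m\le K$.

{\it Step 4: the true lines.} At $b=b_j$ we have
$\chi_k=j\psi_k-\delta_jk=\Ot(N^{-1/4})$. By (\ref{abel}), with weights
$\varphi_m(e^{-i\delta_jk}-1)$, we also have
$n_m(b_j)=n_m(j\alpha)+\Ot(N^{-3/4})$. Expand $e^{i\chi}$ in (\ref{oneline}) and
use the orthogonality of $\varphi_m$ to $1$ and $t$. For $m\ge1$ this yields
\begin{align*}
A_0(b_j)&=f_j(1+i\av\chi)+\Ot(N^{-1/2}),\\
A_m(b_j)&=f_j\big(ij\av{\varphi_m\psi}-\tfrac12\av{\varphi_m\chi^2}\big)
+n_m(j\alpha)+\Ot(N^{-5/8}).
\end{align*}
In the product $\overline{A_0}A_m$ the two terms quadratic in $\chi$ and $\psi$
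are real. This cancellation is what makes the rough estimate of $\delta$
sufficient. We are left with
\begin{gather}
\im\big(\overline{A_0(b_j)}A_m(b_j)\big)=j|f_j|^2\av{\varphi_m\psi}
+\im\big(\overline{f_j}\,n_m(j\alpha)\big)+\Ot(N^{-5/8}),
\label{im}\\
|A_0(b_j)|^2=|f_j|^2+\Ot(N^{-1/2}).
\label{mod}
\end{gather}

{\it Step 5: conclusion.} By Step 4,
$A_0(b_j)e^{ib_jk}=f_je^{ij\alpha k}+\Ot(N^{-1/4})$. Together with Step 3 and
(\ref{red}) this gives
\[
|e_k-\eta_k|\le2\sum_{j>K}|f_j|+|R_k|+\Ot(N^{-1/4}),
\]
whence $\av{(e-\eta)^2}=O(K^{-4})$. It follows that
$1/K\le\hat S\le K\hat c(0)+1/K=\Ot(1)$, which bounds $\hat J$ on both sides.
Now insert (\ref{im}) and (\ref{mod}) in eq.~(\ref{stat}), with $r=j/j_*$. The
other pairs add $\Ot(1/N)$ to each sum. The denominator is
$j_*^{-1}(\hat J/2)^{1/2}[1+\Ot(N^{-1/2})]$. As $\hat\psi_m=\Ot(N^{1/4})$, we
obtain (\ref{expansion}).
\end{proof}

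\subsection{Proof of Theorem \ref{T2}}

Suppose first that $\sigma\le N^{-3/4}$. By Lemma \ref{L3} and the Schwarz
inequality, $\hat c(h)$ differs from the sample autocovariance of $\eta$ by
$O_P(K^{-2})$, uniformly in $h$. For $|h|<K$ the latter estimates
$\E(\eta_0\eta_h)$ with mean square error $O(1/N)$, by Bartlett's variance
formula for linear processes. Summing over the lags and using Fej\'er's theorem,
we get $\sup_b|\hat S-S|\to0$ in probability. Hence $\hat J\to J$, and
$\hat S(b_j)/S(j\alpha)\to1$ uniformly on $\mathcal J$.

Define
\[
\Xi_m=J^{-1/2}g^m\cdot\eta=2\sqrt{\frac NJ}\sum_{j\ge1}
\frac{j\,\im\big(\overline{f_j}\,n_m(j\alpha)\big)}{S(j\alpha)} .
\]
We have $N\,\E|n_m(b)|^2\le4\max S$. So
$T_m=\sqrt N\sum_{j\ge1}j|f_j||n_m(j\alpha)|$ is bounded in mean square, and its
part $T'_m$ with $j>K$ tends to zero in mean square, both uniformly in $m$.
Equation (\ref{expansion}) becomes
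\[
Z_m=[1+o_P(1)]\sqrt J\,\hat\psi_m+\Xi_m+\mathcal E_m,\qquad
|\mathcal E_m|\le o_P(1)(1+T_m)+CT'_m,
\]
where the $o_P(1)$ do not depend on $m$. In particular
$\sum_{m\le K}w_m\mathcal E_m^2\to0$ in probability, since the $w_m$ are
summable.

Each $\Xi_m$ is a linear form in the independent variables of (H4), with
coefficients $O(N^{-1/2})$. By Lemma \ref{L2} and Lindeberg's theorem, any fixed
number of the $\Xi_m$ converge jointly to independent standard Gaussians. They
are independent of $\psi$.

{\it Part (a).} By (\ref{psi}), the $\sqrt J\hat\psi_m$ converge jointly to
$\kappa\int\varphi_mB$, because the terms in $u,v$ drop out for $m\ge1$. So the
$Z_m$ converge, up to the common sign, to independent Gaussians of variance
$1+\kappa^2\lambda_m$. Moreover
$|\hat\psi_m|\le2\sqrt N\max|\psi_k|=O_P(1)$ and $\E\,\Xi_m^2\le C$. The terms of
$Q_N$ with large $m$ are therefore uniformly negligible, and $Q_N$ converges in
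law to the sum in eq.~(\ref{envelope}), whose distribution is continuous.

It remains to see that the shorter records raise no alarm. The first $L$ points
follow the same model with $L$, $u(L/N)^{1/2}$, $v(L/N)^{3/2}$ in place of
$N,u,v$, and $\sigma\le C/L$. Outside an event of probability $O(L^{-2})$,
eqs.~(\ref{psib}) and (\ref{expansion}) bound $Q_L$ by $C(\log L)^C$. This is
less than $L^{1/4}$ for large $L$. The sum of the exceptional probabilities over
$L\ge\ell$ is $O(1/\ell)$.

{\it Part (b).} Take $L=\min(N,\lfloor\sigma^{-4/3}\rfloor)$. Then $L\ge\ell$ and
$\sigma\le L^{-3/4}$, and if $L<N$ we have $L\sigma\ge L^{1/4}/2$. In either
case $L\sigma\to\infty$. Apply the expansion to the first $L$ points. By
(\ref{psi}), $|Z_1|/(L\sigma)$ converges in law to
$\sqrt{D\Delta J\lambda_1}\,|\xi_1|$. Since $Q_L\ge w_1Z_1^2$, with probability
tending to one $Q_L$ exceeds $Q^*$ when $L=N$, and exceeds $L^{1/4}$ when $L<N$.

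{\it Part (c).} If $\eta\equiv0$, Lemma \ref{L3} gives $\hat c(0)=O(K^{-4})$.
Hence $\hat S\equiv1/K$, $\hat J\ge cK$ and
$Z_m=\sqrt{\hat J}\hat\psi_m+\Ot(N^{-1/8})$. The argument of (b) again gives
$Z_1$ at least of order $L\sigma$. For $\sigma=0$ we have $\hat\psi_m=\Ot(1/N)$,
so $Q_N\to0$, and the shorter records are treated as in (a). Finally, on the
first $\ell$ points, $\hat c(0)$ is $O((\log\ell)^{-4})$ without AN and tends in
probability to $\E\eta_0^2>0$ with it. \qed

\subsection{Proof of Theorem \ref{T1}}

Let $Y^0_k=s(\Phi_{k\Delta}x_0)$. Then $Y-Y^0=U+\eta$, with $U$ independent of
$\eta$. By (\ref{red}),
\[
U_k=f'(k\alpha)\psi_k+O(\psi_k^2)+R_k-R^0_k ,
\]
where $R^0$ is the remainder for $\sigma=u=v=0$. Now $\sum\psi_k^4=\Ot(1/N)$.
Also $\|R-R^0\|\to0$ in probability, because each fixed term tends to zero and
the terms beyond $k_0$ have squared norm at most $Ce^{-2ck_0}+\Ot(1/N)$.

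Gaussian laws with covariance $\Gamma$ and means $U,U'$ are at total variation
distance at most $\min(1,C\|U-U'\|)$. If $N\sigma\to0$ and $u=v=0$, then
$\sqrt N\max|\psi_k|\to0$ and so $\|U\|\to0$ in probability. This proves the last
assertion of the theorem.

In general, fix $m_0$ and let $U'=\sum_{m=-1}^{m_0}\hat\psi_ma^m$. We have
\[
\|U-U'\|^2\le C\Big\langle\Big(\sqrt N\psi
-\sum_{m=-1}^{m_0}\hat\psi_m\varphi_m\Big)^2\Big\rangle+o_P(1).
\]
By Lemma \ref{L1} the average converges in law to
$\kappa^2J^{-1}\sum_{m>m_0}\lambda_m\xi_m^2$. Replacing $U$ by $U'$ thus changes
the law of the data by at most $C(\sum_{m>m_0}\lambda_m)^{1/2}+o(1)$ in total
variation, with $C$ independent of $u,v$. For $\sigma=0$ the change is $o(1)$.

After this replacement the statistics
\[
V_m=J^{-1/2}a^m\cdot\Gamma^{-1}(Y-Y^0),\qquad-1\le m\le m_0,
\]
are sufficient for $(\hat\psi_m)$. Any test therefore acts as a randomised test
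based on $V$, the same for all the laws considered. Given $\hat\psi$, the vector
$V$ is Gaussian. By Lemmas \ref{L1} and \ref{L2} its unconditional density
converges pointwise to that of
\[
V^\infty_m=\int_0^1\varphi_m(t)\big[\sqrt J(u+vt)+\kappa B(t)\big]\dd t+\xi_m ,
\]
with $\xi$ independent of $B$. By Scheff\'e's lemma the convergence holds in
total variation. The same is true under the null hypothesis, with $\kappa=0$.

The pair $(u,v)$ enters only $V^\infty_{-1}$ and $V^\infty_0$, through an
invertible linear map. Draw it at random, so that its image consists of two
independent $\mathcal N(0,H^2)$ variables. A shift by $z$ changes this law by at
most $|z|/H$ in total variation. Hence the averaged law of $V^\infty$ is within
$C/H$ of
\[
\mathcal N(0,H^2)^{\otimes2}\otimes
\bigotimes_{m=1}^{m_0}\mathcal N(0,1+\kappa^2\lambda_m),
\]
and likewise with $\kappa=0$ under the null. The first two coordinates now carry
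no information, so the best power for these product laws at level
$\varepsilon'$ is at most $\Pi_{\varepsilon'}(\kappa)$.

By Fatou's lemma the averaged false-alarm probability of the given tests has
upper limit at most $\varepsilon$. By the same lemma, the lower limit of their
averaged power is at least the infimum in the theorem. That infimum is
therefore at most
\[
\Pi_{\varepsilon+C/H}(\kappa)+C/H+C\Big(\sum_{m>m_0}\lambda_m\Big)^{1/2}.
\]
A Neyman--Pearson power is concave, and so continuous, in the level. Letting
$H\to\infty$ and then $m_0\to\infty$ completes the proof. \qed

\subsection{Proof of Proposition \ref{P1}}

We combine shadowing \cite{Bo75} with the $\chi^2$ method \cite{IS03}. Extend
$\zeta$ to a two-sided sequence. With $P_s,P_u$ the stable and unstable
projectors of $\Lambda$, put
\[
\delta_k=\sigma\sum_{i\ge1}\Lambda^{i-1}P_s\zeta_{k-i}
-\sigma\sum_{i\ge0}\Lambda^{-i-1}P_u\zeta_{k+i}.
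\]
Then $\delta_{k+1}=\Lambda\delta_k+\sigma\zeta_k$, so $O_k=X_k-\delta_k$ mod $1$
is an exact orbit. It is independent of $\delta$ and has a uniform starting
point, because $X_1$ is uniform. It suffices to compare the two laws
conditionally on $O$.

The coefficients above decay exponentially. Hence $(\delta_1,\dots,\delta_N)$ is
a linear image, of norm at most $C\sigma$, of a standard Gaussian vector $z$ of
dimension $O(N)$. Let $U_k=s(O_k+\delta_k)-s(O_k)$. Then $U$ is a
$C\sigma$-Lipschitz function of $z$, with $\|U\|\le C\sigma\|z\|$, and
$\bar U=\E U$ satisfies $\|\bar U\|^2\le CN\sigma^4$. Gaussian concentration
gives
\[
\E e^{U\cdot y}\le\exp(\bar U\cdot y+C\sigma^2\|y\|^2)\qquad\text{for every }y .
\]
Let $U'$ be an independent copy of $U$. The $\chi^2$ divergence of the two
conditional laws obeys
\begin{align*}
1+\chi^2=\E e^{U\cdot\Gamma^{-1}U'}
&\le\E\exp\big(\bar U\cdot\Gamma^{-1}U'+C\sigma^2\|U'\|^2\big)\\
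&\le\big(\E e^{2\bar U\cdot\Gamma^{-1}U'}\big)^{1/2}
\big(\E e^{C\sigma^4\|z\|^2}\big)^{1/2}\le e^{CN\sigma^4}
\end{align*}
for small $\sigma$, where concentration was used once more in the first factor.
The total variation distance is at most $\sqrt{\chi^2}$, which tends to zero
uniformly in $O$. \qed

\end{document}
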